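\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\makeatletter
\@namedef{subjclassname@2020}{2020 Mathematics Subject Classification}
\makeatother

\title[Rigidity of concave Liouville solutions]{An elementary proof of rigidity for concave solutions of the Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B06, 35J61, 26B25}
\keywords{Liouville equation, concave entire solutions, one-dimensional symmetry, monotone gradient}

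\begin{document}
\begin{abstract}
Gui, Li, Wang and Xu recently showed that a concave solution of
$-\Delta u=e^{2u}$ on $\R^n$ depends on a single variable. We prove
this in a few lines of calculus, with no elliptic theory. A second
short argument gives the same conclusion for $-\Delta u\le f(u)$
whenever $f\ge0$ is continuous and
$\liminf_{s\to\infty}\int_{-2s}^{-s}f=0$. This removes the monotonicity
and positive-tail hypotheses from their general semilinear theorem, and
extends their planar theorem on integrable negative tails to all
dimensions.
\end{abstract}
\maketitle

\section{Introduction}
The Liouville equation
\begin{equation}\label{eq:Liouville}
 -\Delta u=e^{2u}\qquad\text{in }\R^n
\end{equation}
has a large supply of entire solutions when $n\ge2$. In the plane it
says that $e^{2u}|dz|^2$ has curvature one, and each locally univalent
meromorphic function produces a solution. Very few solutions are
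\emph{concave}: by a theorem of Gui, Li, Wang and Xu \cite{GLWX}, the
concave ones are all one-dimensional. Our purpose is to show that this
follows directly from the first properties of concave functions.

\subsection{Earlier classifications in the plane}
Chen and Li \cite{CL} showed that planar solutions of finite area are
radial about a point. The question whether concave solutions have flat
level sets was raised by Li and Xu \cite{LX}, by analogy with
De Giorgi's conjecture; see \cite[Question~1.3]{EGLX}. Eremenko, Gui,
Li and Xu \cite{EGLX} answered it for planar solutions that are bounded
above, by classifying all such solutions. Bergweiler, Eremenko and
Langley \cite{BEL} removed the upper bound, and also treated
quasiconcave solutions. The planar classifications in \cite{EGLX,BEL}
use the growth theory of meromorphic functions and the asymptotic
integration of complex differential equations.

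\subsection{The concavity problem in all dimensions}
For general $n$, the first result is \cite[Theorem~1.10]{EGLX}. It
assumes that $u$ has a maximum point, and relies on the constant-rank
theorem of Caffarelli--Friedman \cite{CF} and Korevaar--Lewis
\cite{KL}. The complete answer is the main theorem of \cite{GLWX}.

\begin{theorem}[{\cite[Theorem~1.1]{GLWX}}]\label{thm:Liouville}
If $n\ge1$ and $u\in C^2(\R^n)$ is a concave solution of
\eqref{eq:Liouville}, then there are $\nu\in\Sc^{n-1}$, $\lambda>0$ and
$a\in\R$ such that
\begin{equation}\label{eq:form}
 u(x)=\log\bigl(\lambda\sech(\lambda(x\cdot\nu-a))\bigr).
\end{equation}
\end{theorem}

The proof in \cite{GLWX}, the only one known to us for $n\ge3$, is an
induction on the dimension with two cases. When $u$ has a maximum, it
uses the strong maximum principle for the linearized equation and an
estimate of spherical means. When $u$ has none, it translates $u$ to
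infinity along a monotone direction. A Dirichlet eigenvalue bound keeps
the limit finite, $W^{2,p}$ and Schauder estimates show that the limit
is a solution, and its stability contradicts the instability of
one-dimensional solutions. The proof given here needs none of these
steps, and has neither cases nor induction.

\subsection{General nonlinearities and a single tail condition}
Two extensions to $-\Delta u=f(u)$, with $0<f\in C^1(\R)$, are proved
in \cite{GLWX}. By Theorem~1.2 there, concave solutions are
one-dimensional for every $n$ if
\begin{equation}\label{eq:old-general}
 f'>0,\qquad \lim_{t\to-\infty}|t|f(t)=0,\qquad
 \liminf_{t\to+\infty}\frac{f(t)}t>0.
\end{equation}
By Theorem~1.3 there, whose proof uses a superharmonic $P$-function,
the same holds if
\begin{equation}\label{eq:old-planar}
 n=2,\qquad \int_{-\infty}^0f(t)\dd t<\infty.
\end{equation}
Both are special cases of the following result.

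\begin{theorem}\label{thm:general}
Let $n\ge1$, and let $f:\R\to[0,\infty)$ be continuous with
\begin{equation}\label{eq:tail}
 \liminf_{s\to+\infty}\int_{-2s}^{-s}f(t)\dd t=0.
\end{equation}
If $u\in C^2(\R^n)$ is concave and $-\Delta u\le f(u)$ in $\R^n$, then
$u$ is one-dimensional.
\end{theorem}

Indeed, the integral in \eqref{eq:tail} is at most
$(\log2)\sup_{t\le-s}|t|f(t)$, and it is also at most
$\int_{-\infty}^{-s}f$. Thus only the middle condition in
\eqref{eq:old-general} is needed, and the restriction $n=2$ can be
deleted from \eqref{eq:old-planar}. We do not consider the planar
quasiconcave classification of \cite{BEL}, which is also reproved in
\cite{GLWX}.

\subsection{Hessian decay and monotonicity of the gradient}
The Laplacian of a concave function controls its whole Hessian. A
single tangent plane therefore forces the Hessian of a concave
Liouville solution to decay exponentially in a half-space, so that
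$\nabla u$ approaches a constant vector deep inside that half-space.
Monotonicity of the gradient carries this information back to every
point of $\R^n$, in all directions parallel to the boundary. This
proves Theorem~\ref{thm:Liouville}. For Theorem~\ref{thm:general} we
integrate the Hessian bound along lines tangent to a low level set
instead.

The ingredients have precedents. The bound of the Hessian by the
Laplacian is familiar from the proof that convex entire solutions of
$\Delta u=1$ are quadratic. Linear decay coming from concavity is used
in each of \cite{EGLX,BEL,GLWX}. The closest earlier step is in
\cite[Section~2]{BEL}, where $e^u$ is integrated in a sector to show
that the developing map has a limit; we integrate $e^{2u}$ to obtain a
limit of $\nabla u$. Deducing the sign of a directional derivative from
distant points is the classical idea of a recession direction
\cite[Section~8]{Rock}, which also appears in \cite[Lemma~2.1]{GLWX}.
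That lemma supplies one direction at a time, whereas the Hessian bound
gives us a whole hyperplane of directions at once.

Section~\ref{sec:prelim} recalls the facts about concave functions that
we use. Sections~\ref{sec:exp} and~\ref{sec:general}, which are
independent of each other, prove the two theorems. No result from the
papers cited above is used in the proofs.

\section{Preliminaries on concave functions}\label{sec:prelim}
We call $u$ one-dimensional if $u(x)=h(x\cdot\nu)$ for some function
$h$ and some $\nu\in\Sc^{n-1}$; constants are included. The operator
norm of a matrix is written $\|\cdot\|$.

Let $u\in C^2(\R^n)$ be concave. Its graph lies below its tangent
planes:
\begin{equation}\label{eq:tangent}
 u(y)\le u(x)+\nabla u(x)\cdot(y-x)\qquad(x,y\in\R^n).
\end{equation}
Adding the same inequality with $x$ and $y$ exchanged gives the
monotonicity of the gradient,
\begin{equation}\label{eq:monotone}
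 \bigl(\nabla u(x)-\nabla u(y)\bigr)\cdot(y-x)\ge0.
\end{equation}
The eigenvalues of $-D^2u$ are nonnegative and their sum is
$-\Delta u$, so
\begin{equation}\label{eq:hessian}
 \|D^2u\|\le-\Delta u.
\end{equation}
Finally, if $u$ is not constant, we place the origin at a point where
$\nabla u\ne0$ and write $\nabla u(0)=-c\nu$, with $c>0$ and
$\nu\in\Sc^{n-1}$. Then \eqref{eq:tangent} gives
\begin{equation}\label{eq:linear}
 u(x)\le u(0)-c\,x\cdot\nu\qquad(x\in\R^n).
\end{equation}

\section{Rigidity for the exponential nonlinearity}\label{sec:exp}
We apply \eqref{eq:monotone} with $y$ running to infinity along a
parabola. The parabola goes deep into the half-space
$\{x\cdot\nu>0\}$, but its limiting direction is orthogonal to $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
A solution is not constant, so we may take $c$ and $\nu$ as in
Section~\ref{sec:prelim}. By \eqref{eq:hessian} and \eqref{eq:linear},
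\[
 \|D^2u(x)\|\le e^{2u(x)}\le Ce^{-2c\,x\cdot\nu},\qquad C=e^{2u(0)}.
\]
This bound is integrable along the ray $\{R\nu:R\ge0\}$, so
$\nabla u(R\nu)$ has a limit $p\in\R^n$ as $R\to\infty$. Let $\tau$ be a
unit vector orthogonal to $\nu$, and put $y_R=R\nu+R^2\tau$. On the
segment from $R\nu$ to $y_R$ we have $x\cdot\nu=R$, whence
\[
 |\nabla u(y_R)-\nabla u(R\nu)|\le CR^2e^{-2cR}\longrightarrow0.
\]
Thus $\nabla u(y_R)\to p$. Fix $x\in\R^n$, take $y=y_R$ in
\eqref{eq:monotone}, divide by $R^2$ and let $R\to\infty$. We obtain
\[
 \bigl(\nabla u(x)-p\bigr)\cdot\tau\ge0.
\]
The same holds for $-\tau$, so $\nabla u\cdot\tau$ is constant on
$\R^n$. Its value at the origin is $-c\,\nu\cdot\tau=0$. Since
$\tau\perp\nu$ was arbitrary, $u(x)=h(x\cdot\nu)$.

It remains to solve $-h''=e^{2h}$, which is a standard computation. The
function $(h')^2+e^{2h}$ has zero derivative, so it equals $\lambda^2$
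for some $\lambda>0$. Then $w=e^{-h}$ satisfies $w''=\lambda^2w$ and
$\lambda^2w^2-(w')^2=1$. Hence $w=Ae^{\lambda t}+Be^{-\lambda t}$ with
$4\lambda^2AB=1$, and $A,B>0$ because $w>0$. Therefore
$w=\lambda^{-1}\cosh(\lambda(t-a))$ for some $a\in\R$, and
\eqref{eq:form} follows.
\end{proof}

\section{Rigidity for general nonlinearities}\label{sec:general}
Throughout this section $f$ and $u$ are as in
Theorem~\ref{thm:general}, except in the final remark and example.
Since $f$ need not be integrable at $-\infty$, the preceding argument
no longer gives a limit of the gradient. We work with the values of $u$
instead. The next lemma shows that a line tangent to the level set
$\{u=-s\}$ remains in $\{u\ge-2s\}$ for a distance much larger than
$s$, provided that the integral in \eqref{eq:tail} is small. Its proof
is the usual energy estimate for a second-order ordinary differential
inequality; compare \cite[Lemma~6.2]{GLWX}, where a similar energy is
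followed along gradient curves.

\begin{lemma}\label{lem:segment}
Suppose that $u(y)=-s<0$, that $\tau$ is a unit vector orthogonal to
$\nabla u(y)$, and that $\varepsilon>0$ satisfies
$2\int_{-2s}^{-s}f\le\varepsilon^2$. Then
\[
 u\Bigl(y\pm\frac{s}{\varepsilon}\,\tau\Bigr)\ge-2s.
\]
\end{lemma}

\begin{proof}
As $\tau$ may be replaced by $-\tau$, it suffices to treat the plus
sign. The function $\varphi(t)=u(y+t\tau)$ satisfies $\varphi(0)=-s$,
$\varphi'(0)=0$ and, by \eqref{eq:hessian},
$0\le-\varphi''\le f(\varphi)$. In particular $\varphi'\le0$ for
$t\ge0$. Multiplying by $-2\varphi'$ and integrating, we get
\[
 \varphi'(t)^2\le2\int_{\varphi(t)}^{-s}f(r)\dd r\qquad(t\ge0).
\]
If $\varphi(s/\varepsilon)<-2s$, then $\varphi(T)=-2s$ for some
$0<T<s/\varepsilon$. On $[0,T]$ we have $\varphi\ge-2s$, and so
$|\varphi'|\le\varepsilon$. This gives
$s=\varphi(0)-\varphi(T)\le\varepsilon T<s$, which is absurd.
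\end{proof}

The center of such a segment can be taken within distance $O(s)$ of
the origin. The tangent-plane inequality then forces each value of
$\nabla u$ to be almost orthogonal to the segment.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $V$ be the linear span of $\{\nabla u(x):x\in\R^n\}$. Since $u$ is
invariant under translations in $V^\perp$, it suffices to show that
$\dim V\le1$. Suppose that $\dim V\ge2$. Then $u$ is not constant, and
we may assume \eqref{eq:linear}.

By \eqref{eq:tail} there are $s_j\to\infty$ and positive
$\varepsilon_j\to0$ such that $s_j>|u(0)|$ and
$2\int_{-2s_j}^{-s_j}f\le\varepsilon_j^2$. By \eqref{eq:linear} and the
intermediate value theorem, the ray $\{t\nu:t\ge0\}$ contains a point
$y_j$ with
\[
 u(y_j)=-s_j,\qquad |y_j|\le 2s_j/c.
\]
As $\dim V\ge2$, there is a unit vector $\tau_j\in V$ orthogonal to
$\nabla u(y_j)$. Passing to a subsequence, we may assume that $\tau_j$
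converges to a unit vector $\tau\in V$.

Fix $x\in\R^n$. Lemma~\ref{lem:segment} and \eqref{eq:tangent} give,
for both signs,
\[
 -2s_j\le u\Bigl(y_j\pm\frac{s_j}{\varepsilon_j}\tau_j\Bigr)
 \le u(x)+\nabla u(x)\cdot(y_j-x)
 \pm\frac{s_j}{\varepsilon_j}\nabla u(x)\cdot\tau_j.
\]
Consequently
\[
 |\nabla u(x)\cdot\tau_j|
 \le\varepsilon_j
 \left(2+\frac{u(x)+\nabla u(x)\cdot(y_j-x)}{s_j}\right).
\]
The expression in parentheses is bounded in $j$, because
$|y_j|\le2s_j/c$. Hence $\nabla u(x)\cdot\tau=0$ for every $x$. The unit
vector $\tau$ thus lies in both $V$ and $V^\perp$, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general} also covers the inequality
$-\tr(A(x)D^2u)\le f(u)$ for any field of symmetric matrices
$A(x)\ge I$, with no regularity or upper bound on $A$. Indeed,
$-\Delta u\le-\tr(A(x)D^2u)$ when $u$ is concave.
\end{remark}

\subsection{Sharpness of the tail condition}
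The zero in \eqref{eq:tail} cannot be replaced by a small positive
number. To see this, it is enough to rescale
\cite[Example~4.2]{GLWX}.

\begin{example}
Let $n\ge2$ and $\delta>0$. The function
$u(x)=-\delta\sqrt{1+|x|^2}$ is concave and is not one-dimensional. It
satisfies
\[
 -\Delta u=\frac{(n-1)\delta}{(1+|x|^2)^{1/2}}
 +\frac{\delta}{(1+|x|^2)^{3/2}}=f(u),
\]
where $f$ is any positive continuous function with
$f(t)=(n-1)\delta^2|t|^{-1}+\delta^4|t|^{-3}$ for $t\le-\delta$. For
this $f$,
\[
 \lim_{s\to+\infty}\int_{-2s}^{-s}f(t)\dd t=(n-1)\delta^2\log2,
\]
and the right-hand side takes every positive value as $\delta$ varies.
\end{example}

\end{document}
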